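\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hC}{\hat{\mathbb{C}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bG}{\overline{G}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[KMS states for rational functions]
{A direct proof of the classification of KMS states for rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Izumi, Kajiwara and Watatani determined all KMS states of the gauge action
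on the $C^*$-algebra of a rational function $R$ and found a phase
transition at $\beta=\log\deg R$. We give a short self-contained proof of
their theorem, including the types of the extreme states and the version
for the Julia set. The proof rests on three algebraic relations and two
counts of preimages. It needs neither the general theory of KMS states on
Cuntz-Pimsner algebras nor the Bernoulli property of the Lyubich measure.
\end{abstract}

\section{Introduction}

The equilibrium states of a $C^*$-algebra built from a dynamical system
can remember the singularities of that system. Rational functions on the
Riemann sphere $\hC$ illustrate this well. After the groupoid construction
of Deaconu and Muhly \cite{DM} for branched coverings, Kajiwara and
Watatani \cite{KW1} attached to a rational function $R$ of degree $N\ge2$
Cuntz-Pimsner algebras $\cO_R(\hC)$ and $\cO_R(J_R)$ that keep the
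branched points. Here $J_R$ is the Julia set.

Izumi, Kajiwara and Watatani \cite[Sections 5 and 7]{IKW} classified the
KMS states of the gauge action on these algebras. For $\cO_R(\hC)$ the
answer is as follows. When $\beta>\log N$, there is one extreme
$\beta$-KMS state for each branched point. When $0<\beta\le\log N$, only
the states belonging to exceptional points survive. All these states are
of type I. At $\beta=\log N$ there is exactly one more extreme state. It
extends the Lyubich measure and is of type III$_{1/N}$. The purpose of this
note is to give a simpler proof of this result, which appears below as
Theorems \ref{thm;main} and \ref{thm;III}.

The proof in \cite{IKW} passes from states to measures by the theorem of
Laca and Neshveyev \cite{LN}, and computes a Perron-Frobenius type operator
defined through bases of a Hilbert module. It controls atoms by searching
backward orbits for suitable points, and it quotes Lyubich's
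equidistribution theorem \cite{L}. For the type it transports the problem
to the Cuntz algebra by the theorem of Heicklen and Hoffman \cite{HH} that
$R$ is measurably a one-sided Bernoulli shift.

We assume none of these results. The passage to measures comes from one
identity and one operator inequality (Lemma \ref{lem;defect}). A measure of
infinite type has no atoms because their masses would grow along
\emph{forward} orbits (Proposition \ref{prop;decomp}). The Riemann-Hurwitz
formula, applied to three points, decides which branched points carry a
state (Lemma \ref{lem;count}). Every extreme state with $\beta>0$ is
written down as a Gibbs state or a limit of Gibbs states. Finally, one
elementary convergence statement (Lemma \ref{lem;equi}) yields both the
uniqueness of the critical state and its type. Apart from textbook complex
analysis and the first properties of $J_R$, we quote only standard facts on
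von Neumann algebras and nuclearity, and these only in Section
\ref{sec;III}.

Several of the ideas have a history, which in this subject begins with the
work of Olesen and Pedersen \cite{OP} on the Cuntz algebras. The splitting
into finite and infinite type and the use of Gibbs states on Fock spaces
come from \cite{EL} and \cite{LN}. Limits at the critical temperature are
used in \cite{AHR} for local homeomorphisms. Lemma \ref{lem;relations} is
essentially in \cite{KW1}, and a short computation of the Perron-Frobenius
type operator is in \cite{KW2}. Lemma \ref{lem;equi} is a weak form of the
theorem of Lyubich \cite{L} and Freire, Lopes and Ma\~n\'e \cite{FLM}, and
its proof is a stripped-down version of their inverse branch method.
Section \ref{sec;III} adapts a familiar way of showing that a trace on the
fixed point algebra is unique, cf.\ \cite{KR}, \cite{KW3}. Thomsen
\cite{T} treats a different algebra of a rational function by groupoid
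methods. The separate results of \cite{IKW} on symmetries and on
self-similar sets are not considered here. For later work on the latter see
\cite{dC} and \cite{MMS}.

\section{The $C^*$-algebra of a rational function}

\subsection{Cuntz-Pimsner algebras}
Let $X$ be a full Hilbert module over a unital $C^*$-algebra $A$, with a
unital injective left action $\phi:A\to L(X)$. Write $K(X)$ for the closed
span of the operators $\theta_{\xi,\eta}:\zeta\mapsto\xi(\eta|\zeta)_A$,
and put $I_X=\phi^{-1}(K(X))$. The Cuntz-Pimsner algebra $\cO_X$ of
\cite{Pi} is universal for a copy of $A$ and a linear map
$\xi\mapsto S_\xi$ on $X$ subject to
\begin{equation}\label{eq;CP}
aS_\xi b=S_{\phi(a)\xi b},\qquad S_\xi^*S_\eta=(\xi|\eta)_A,\qquad
c=i_K(\phi(c))
\end{equation}
for $a,b\in A$ and $c\in I_X$. Here $i_K$ is the homomorphism on $K(X)$
with $i_K(\theta_{\xi,\eta})=S_\xi S_\eta^*$.

The gauge action $\alpha$ fixes $A$ and satisfies
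$\alpha_t(S_\xi)=e^{it}S_\xi$. An element $u$ has \emph{degree} $k$ if
$\alpha_t(u)=e^{ikt}u$ for all $t$. For $\beta\in\R$, a
\emph{$\beta$-KMS state} is an $\alpha$-invariant state $\varphi$ with
\begin{equation}\label{eq;KMS}
\varphi(uv)=e^{-k\beta}\varphi(vu)\qquad
(u\text{ of degree }k,\ v\in\cO_X).
\end{equation}
It suffices to test \eqref{eq;KMS} on homogeneous elements with dense span.
For $\beta\ne0$, invariance follows from \eqref{eq;KMS} with $v=1$.

\subsection{The bimodule of a rational function}
Fix a rational function $R$ of degree $N\ge2$, and let $m(x)$ be its local
degree at $x$. The \emph{branched points} are the points of
$\cB(R)=\{x:m(x)\ge2\}$, and their images are the \emph{branch values}. We
have
\[
\sum_{x\in R^{-1}(y)}m(x)=N,\qquad \sum_{x\in\hC}(m(x)-1)=2N-2,
\]
the second equality being the Riemann-Hurwitz formula. The Julia set is
non-empty, compact and completely invariant, and it has no isolated points
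and no attracting periodic points \cite{B}.

From now on $Y$ stands for either $\hC$ or $J_R$. We put $A=C(Y)$ and
$\cB=\cB(R)\cap Y$, and define positive maps of $A$ by
\[
Ga(y)=\sum_{x\in R^{-1}(y)}m(x)a(x),\qquad \bG=N^{-1}G .
\]

\begin{defi}[\cite{KW1}]
Let $X=C(Y)$, with $\phi(a)\xi b=a\,\xi\,(b\circ R)$ and
$(\xi|\eta)_A=G(\bar\xi\eta)$. The algebra $\cO_R(Y)$ is $\cO_X$.
\end{defi}

We have identified the graph of $R|_Y$, which is used in \cite{KW1}, with
$Y$. Call $c\in A$ \emph{small} if $c\ge0$ and $c$ vanishes outside an open
subset of $\hC$ on which $R$ is injective. By a partition of unity, the
closed span of the small functions is $C_0(Y\setminus\cB)$.

\begin{lemma}\label{lem;relations}
$\cO_R(Y)$ is the universal unital $C^*$-algebra generated by a unital copy
of $A$ and an element $S$, of degree one, such that
\begin{align}
Sa&=(a\circ R)S,\qquad S^*aS=Ga &&(a\in A),\label{eq;R12}\\
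c&=c^{1/2}SS^*c^{1/2} &&(c\text{ small}).\label{eq;R3}
\end{align}
\end{lemma}

\begin{proof}
Under the correspondence $S=S_1$, $S_\xi=\xi S$, the first two relations in
\eqref{eq;CP} amount to \eqref{eq;R12}. A small $c$ satisfies
$\phi(c)=\theta_{\sqrt c,\sqrt c}$, so for such $c$ the third relation is
\eqref{eq;R3}. It remains to show that $I_X$ is no larger than
$C_0(Y\setminus\cB)$.

Let $w\in\cB$. Since $Y$ is completely invariant and has no isolated
points, there are $x_n\ne x_n'$ in $Y$, both tending to $w$, whose common
image $y_n$ is not a branch value. The algebra $L(X)$ acts on the fibre
$\ell^2(R^{-1}(y_n))$ of $X$. Let $\omega_n$ be the state given by the
vector $(\delta_{x_n}-\delta_{x_n'})/\sqrt2$. Then
\[
\omega_n(\theta_{\xi,\eta})=\tfrac12\bigl(\xi(x_n)-\xi(x_n')\bigr)
\overline{\bigl(\eta(x_n)-\eta(x_n')\bigr)}\to0,
\]
so $\omega_n\to0$ pointwise on $K(X)$. As $\omega_n(\phi(a))\to a(w)$,
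every $a\in I_X$ vanishes at $w$.
\end{proof}

By \eqref{eq;R12}, the \emph{monomials} $aS^jS^{*k}b$, with $a,b\in A$ and
$j,k\ge0$, span a dense $*$-subalgebra of $\cO_R(Y)$.

\section{KMS states and a Perron-Frobenius type operator}

We identify finite Borel measures on $Y$ with functionals on $A$. The
\emph{measure of} a state is its restriction to $A$. For a finite measure
$\mu$ put
\[
F\mu(a)=\int_Y\sum_{x\in R^{-1}(y)}a(x)\,d\mu(y),\qquad
F_\beta=e^{-\beta}F .
\]
The integrand agrees with $Ga$ off the finite set $R(\cB)$, so it is a
Borel function. The operator $F$ is positive and has norm at most $N$.
Directly from the definition,
\begin{gather}
F\mu(\{x\})=\mu(\{R(x)\}),\qquad
F^n\delta_w=\sum_{x\in R^{-n}(w)}\delta_x,\label{eq;atoms}\\
F\mu(a)=\mu(Ga)\quad\text{if $a$ vanishes on $\cB$ or $\mu$ has no atoms.}
\label{eq;FG}
\end{gather}

\begin{lemma}\label{lem;defect}
Let $\beta\in\R$, and let $\varphi$ be a $\beta$-KMS state with measure
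$\mu$. Then
\begin{equation}\label{eq;formula}
\varphi(aS^jS^{*k}b)=\delta_{j,k}\,e^{-k\beta}\mu(G^k(ab)),
\end{equation}
so $\mu$ determines $\varphi$. Moreover $\nu=\mu-F_\beta\mu$ is a positive
measure concentrated on $\cB$.
\end{lemma}

\begin{proof}
Formula \eqref{eq;formula} follows from invariance if $j\neq k$, and from
\eqref{eq;KMS} with $u=aS^k$ if $j=k$. For small $c$, relations
\eqref{eq;R3}, \eqref{eq;formula} and \eqref{eq;FG} give
$\mu(c)=e^{-\beta}\mu(Gc)=F_\beta\mu(c)$. Hence $\nu$ is concentrated on
$\cB$.

Let $w\in\cB$. Take a neighbourhood $U$ of $w$ on which $R$ assumes each
value at most $m(w)$ times, counting multiplicity. If $a\in A$ is supported
in $U$ and $0\le a\le1$, then $\|a^{1/2}S\|^2\le\|Ga\|\le m(w)$, and
therefore
\[
aSS^*a\le m(w)\,a .
\]
Applying $\varphi$ gives $e^{-\beta}\mu(G(a^2))\le m(w)\mu(a)$. Let $a$
decrease to the indicator function of $\{w\}$. Then $G(a^2)$ decreases to
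$m(w)$ times the indicator function of $\{R(w)\}$. Thus
$e^{-\beta}\mu(\{R(w)\})\le\mu(\{w\})$, which says that $\nu(\{w\})\ge0$.
\end{proof}

\begin{defi}
Let $\beta>0$. For $w\in\hC$ put
\[
Z_\beta(w)=\sum_{n=0}^\infty e^{-n\beta}\,\#R^{-n}(w),
\]
and let $\cB_\beta=\{w\in\cB:Z_\beta(w)<\infty\}$. If $w\in Y$ and
$Z_\beta(w)<\infty$, define a probability measure by
\[
\mu_{\beta,w}=\frac1{Z_\beta(w)}\sum_{n=0}^\infty F_\beta^n\delta_w
=\frac1{Z_\beta(w)}\sum_{n=0}^\infty e^{-n\beta}
\sum_{x\in R^{-n}(w)}\delta_x .
\]
As in \cite{EL} and \cite{LN}, a $\beta$-KMS state with measure $\mu$ is of
\emph{finite type} if $\mu=\sum_{n\ge0}F_\beta^n\nu_0$ for a positive
measure $\nu_0$, and of \emph{infinite type} if $F_\beta\mu=\mu$. A measure
$\mu$ is \emph{balanced} if $\mu\circ\bG=\mu$, and \emph{diffuse} if it has
no atoms.
\end{defi}

\begin{prop}\label{prop;decomp}
Let $\beta>0$. The measure of a $\beta$-KMS state has the form
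\[
\mu=\sum_{w\in\cB_\beta}t_w\,\mu_{\beta,w}+\mu_\infty,\qquad t_w\ge0,
\]
where $\mu_\infty$ is a diffuse balanced positive measure, and
$\mu_\infty=0$ unless $\beta=\log N$. The state is of finite type exactly
when $\mu_\infty=0$, and of infinite type exactly when all $t_w$ vanish.
\end{prop}

\begin{proof}
Iterating $\mu=\nu+F_\beta\mu$ gives
$\mu=\sum_{k<n}F_\beta^k\nu+F_\beta^n\mu$, where every term is positive. So
the measures $F_\beta^n\mu$ decrease, in norm, to a positive measure
$\mu_\infty$ fixed by $F_\beta$, and
\[
\mu=\sum_{w\in\cB}\nu(\{w\})\sum_{k=0}^\infty F_\beta^k\delta_w+\mu_\infty .
\]
The inner sum has mass $Z_\beta(w)$, which forces $\nu(\{w\})=0$ for
$w\notin\cB_\beta$. Put $t_w=Z_\beta(w)\nu(\{w\})$ for $w\in\cB_\beta$.

By \eqref{eq;atoms} we have
$e^{n\beta}\mu_\infty(\{x\})=\mu_\infty(\{R^n(x)\})\le1$ for all $n$. Hence
$\mu_\infty$ is diffuse, and \eqref{eq;FG} turns
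$F_\beta\mu_\infty=\mu_\infty$ into
$\mu_\infty=Ne^{-\beta}\mu_\infty\circ\bG$. Evaluating at $1$ shows that
either $\mu_\infty=0$, or $\beta=\log N$ and $\mu_\infty$ is balanced.
Finally, finite type is equivalent to $F_\beta^n\mu\to0$, and infinite type
to $\nu=0$.
\end{proof}

\begin{rema}
In \cite{LN} and \cite{IKW} the two types are defined through the operator
$\mu\mapsto\sum_i\mu((u_i|\phi(\cdot)u_i)_A)$, where $(u_i)$ is a countable
basis of $X$. This is our $F$ (cf.\ \cite{KW2}). Indeed the $u_i$ restrict
to a Parseval frame of the fibre $\ell^2(R^{-1}(y),m)$, so
$\sum_i(u_i|\phi(a)u_i)_A(y)$ is the trace of multiplication by $a$ on that
fibre, namely $\sum_{x\in R^{-1}(y)}a(x)$. For $a\ge0$ one then integrates
by monotone convergence.
\end{rema}

\section{Backward orbits and inverse branches}

Proposition \ref{prop;decomp} leaves two things to determine: the set
$\cB_\beta$ and the diffuse balanced measures. A point $w$ is
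\emph{exceptional} if its backward orbit $\bigcup_{n\ge0}R^{-n}(w)$ is
finite. Let $E_R$ be the set of such points.

\begin{lemma}\label{lem;count}
The backward orbit of an exceptional point is a cycle, and
$E_R\subset\cB(R)\setminus J_R$. For $\beta>0$, we have
$Z_\beta(w)<\infty$ if and only if $\beta>\log N$ or $w\in E_R$.
\end{lemma}

\begin{proof}
Suppose that the backward orbit $W$ of $w$ is finite. Since
$R^{-1}(W)\subset W$ and $R$ is onto, $R$ permutes $W$ and each point of
$W$ has a single preimage. So $W$ is a cycle on which $m=N$. It is
superattracting and therefore misses $J_R$. Also $\#R^{-n}(w)=1$, so
$Z_\beta(w)<\infty$. For $\beta>\log N$ and any $w$, finiteness follows
from $\#R^{-n}(w)\le N^n$.

Now let $w\notin E_R$ and $\beta\le\log N$. Choose a set $W$ of three
points in the backward orbit of $w$. The Riemann-Hurwitz formula for $R^n$
gives
\[
\#R^{-n}(W)\ge3N^n-(2N^n-2)>N^n .
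\]
Hence $Z_\beta(x)=\infty$ for some $x\in W$. If $R^k(x)=w$, then
$Z_\beta(w)\ge e^{-k\beta}Z_\beta(x)=\infty$.
\end{proof}

Let $P=\bigcup_{k\ge1}R^k(\cB(R))$. This countable set consists of the
branch values of the iterates of $R$.

\begin{lemma}\label{lem;equi}
If $a\in C(\hC)$ and $x,y\notin P$, then $\bG^na(x)-\bG^na(y)\to0$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and $\ell\ge1$. Choose a simply connected domain $D$
that contains $x$ and $y$ but none of the finitely many branch values of
$R^\ell$. There is a finite set $W\subset\hC$ such that
\begin{equation}\label{eq;montel}
|a(g(x))-a(g(y))|<\varepsilon\quad
\text{for every holomorphic }g:D\to\hC\setminus W .
\end{equation}
Otherwise, take a dense sequence of distinct points $w_1,w_2,\dots$ and
maps $g_k$ that omit $w_1,\dots,w_k$ and violate the inequality. By
Montel's theorem a subsequence converges locally uniformly, and the limit
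is not constant. Its image is open, so it contains some $w_j$. By Hurwitz's
theorem $g_k$ then takes the value $w_j$ for arbitrarily large $k$, a
contradiction.

Let $s_n$ be the number of \emph{branches} of $R^{-n}$ on $D$, that is, of
holomorphic maps $g:D\to\hC$ with $R^n\circ g=\mathrm{id}$. Then
$s_\ell=N^\ell$. Two branches whose images meet agree at a point near which
$R^n$ is injective, so they coincide. Thus the images are pairwise
disjoint, and at most $2N-2$ of them contain a branch value of $R$. Each of
the other branches lifts through $R$ in $N$ ways, as $D$ is simply
connected. Hence $s_{n+1}\ge N(s_n-2N+2)$, or
$s_{n+1}-2N\ge N(s_n-2N)$. It follows that
\[
s_n\ge N^n(1-2N^{1-\ell})\qquad(n\ge\ell).
\]

The numbers $\bG^na(x)$ and $\bG^na(y)$ are the averages of $a$ over the
$N^n$-point sets $R^{-n}(x)$ and $R^{-n}(y)$. The branches match $s_n$
points $g(x)$ of the first set with $s_n$ points $g(y)$ of the second. By
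disjointness again, \eqref{eq;montel} applies to all but at most $\#W$
branches. Therefore
\[
|\bG^na(x)-\bG^na(y)|\le\varepsilon+2\|a\|\bigl(2N^{1-\ell}+N^{-n}\#W\bigr).
\]
Let $n\to\infty$, and then let $\varepsilon\to0$ and $\ell\to\infty$.
\end{proof}

\begin{cor}\label{cor;unique}
There is at most one diffuse balanced probability measure $\mu$ on $Y$. It
satisfies $\bG^na\to\mu(a)$ pointwise on $Y\setminus P$ and in $L^1(\mu)$,
for every $a\in A$.
\end{cor}

\begin{proof}
Extend $a$ continuously to $\hC$. Since $\mu(P)=0$, bounded convergence
gives
\[
\bG^na(x)-\mu(a)=\int_Y\bigl(\bG^na(x)-\bG^na(y)\bigr)\,d\mu(y)\to0
\]
for $x\in Y\setminus P$. This determines $\mu$, and a second application of
bounded convergence gives the limit in $L^1(\mu)$.
\end{proof}

Such a $\mu$ is thus the limit of the uniform distributions on $R^{-n}(x)$,
which is the definition of the \emph{Lyubich measure} $\mu^L$. Its
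existence will be a by-product of Proposition \ref{prop;critical}.

\section{Classification of KMS states}

We first construct the states. For $w\in Y$ let
\[
H_w=\bigoplus_{n=0}^\infty\ell^2(R^{-n}(w)),
\]
with its standard basis $\delta_{n,x}$, and let $p_0$ be the projection
onto $\C\delta_{0,w}$. Let $A$ act by $a\delta_{n,x}=a(x)\delta_{n,x}$, and
put
\[
T\delta_{n,y}=\sum_{x\in R^{-1}(y)}\sqrt{m(x)}\;\delta_{n+1,x}.
\]
Then $T^*\delta_{n+1,x}=\sqrt{m(x)}\,\delta_{n,R(x)}$ and
$T^*\delta_{0,w}=0$. So $T$ satisfies \eqref{eq;R12}, and
\begin{equation}\label{eq;vacuum}
c-c^{1/2}TT^*c^{1/2}=c(w)p_0\qquad(c\text{ small}).
\end{equation}
For $\beta>0$ put $\rho_\beta\delta_{n,x}=e^{-n\beta}\delta_{n,x}$. This
operator has norm $1$ and trace $Z_\beta(w)$. If the trace is finite, we
have the Gibbs state
\[
\omega_{\beta,w}=Z_\beta(w)^{-1}\Tr(\rho_\beta\,\cdot\,)
\]
on the bounded operators of $H_w$, and its restriction to $A$ is
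$\mu_{\beta,w}$. A monomial $u$ in $A$ and $T$ of degree $k$ satisfies
$\rho_\beta u=e^{-k\beta}u\rho_\beta$. Hence $\omega_{\beta,w}$ satisfies
\eqref{eq;KMS} for such $u$ and every bounded operator $v$.

\begin{prop}\label{prop;finite}
For $\beta>0$ and $w\in\cB_\beta$, there is a $\beta$-KMS state
$\varphi_{\beta,w}$ with measure $\mu_{\beta,w}$. It is a factor state of
type {\rm I}.
\end{prop}

\begin{proof}
Small functions vanish at $w$. By \eqref{eq;vacuum} and Lemma
\ref{lem;relations}, $S\mapsto T$ defines a representation $\pi_w$ of
$\cO_R(Y)$. Put $\varphi_{\beta,w}=\omega_{\beta,w}\circ\pi_w$.

The ranges of the operators $aT$, $a\in A$, span a dense subspace of
$(1-p_0)H_w$, so $p_0\in\pi_w(\cO_R(Y))''$. The vector $\delta_{0,w}$ is
cyclic, because the vectors $aT^n\delta_{0,w}$ fill the $n$-th summand.
Hence $\pi_w$ is irreducible. As $\omega_{\beta,w}$ is normal, the GNS
representation of $\varphi_{\beta,w}$ is a multiple of $\pi_w$.
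\end{proof}

\begin{prop}\label{prop;critical}
There is a $\log N$-KMS state $\varphi^L$ whose measure is diffuse and
balanced, and hence equal to $\mu^L$.
\end{prop}

\begin{proof}
Take $w\in J_R$, and let $\omega$ be a weak$^*$ cluster point of
$\omega_{\beta,w}$ as $\beta\downarrow\log N$. By Lemma \ref{lem;count} and
monotone convergence, $Z_\beta(w)\to\infty$. Since $\|\rho_\beta\|=1$, the
state $\omega$ vanishes on operators of finite rank, so it is a state of
the Calkin algebra of $H_w$. By \eqref{eq;vacuum}, the relations of Lemma
\ref{lem;relations} hold in that algebra. Pulling $\omega$ back gives a
state $\varphi^L$ of $\cO_R(Y)$, and \eqref{eq;KMS} passes to the limit
with $\beta=\log N$.

The measure of $\varphi^L$ is concentrated on $J_R$, as every
$\mu_{\beta,w}$ is. By Lemma \ref{lem;count}, $\cB_{\log N}$ does not meet
$J_R$. So all the coefficients of the atomic terms in Proposition
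\ref{prop;decomp} vanish, and the measure is diffuse and balanced.
\end{proof}

\begin{thm}[Izumi-Kajiwara-Watatani]\label{thm;main}
Let $Y=\hC$ or $Y=J_R$, and let $\beta>0$. The $\beta$-KMS states of the
gauge action on $\cO_R(Y)$ form a simplex, possibly empty, with the
following pairwise distinct extreme points.
\begin{itemize}
\item[(1)] For $\beta<\log N$: the states $\varphi_{\beta,w}$ with
$w\in E_R\cap Y$.
\item[(2)] For $\beta=\log N$: the states $\varphi_{\beta,w}$ with
$w\in E_R\cap Y$, and $\varphi^L$.
\item[(3)] For $\beta>\log N$: the states $\varphi_{\beta,w}$ with
$w\in\cB(R)\cap Y$.
\end{itemize}
The states of finite type are the convex combinations of the
$\varphi_{\beta,w}$, and each $\varphi_{\beta,w}$ is a factor state of type
{\rm I}. The only state of infinite type is $\varphi^L$. For $Y=J_R$ the
set $E_R\cap Y$ is empty, so there is no state in case $(1)$ and exactly
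one in case $(2)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem;count}, $\cB_\beta$ is the set of points $w$ listed in
each case. The listed states exist by Propositions \ref{prop;finite} and
\ref{prop;critical}. By Proposition \ref{prop;decomp} and Corollary
\ref{cor;unique}, the measure of any $\beta$-KMS state is a convex
combination
\[
\mu=\sum_{w\in\cB_\beta}t_w\,\mu_{\beta,w}+t\,\mu^L,
\]
with $t=0$ unless $\beta=\log N$. By \eqref{eq;formula} the state is the
same combination of the listed states. The coefficients are unique, because
\[
\mu-F_\beta\mu=\sum_{w\in\cB_\beta}t_w\,Z_\beta(w)^{-1}\delta_w .
\]
The assertions on types are in Propositions \ref{prop;decomp} and
\ref{prop;finite}.
\end{proof}

The remaining values of $\beta$ need no further tools.

\begin{prop}\label{prop;zero}
There is no $\beta$-KMS state for $\beta<0$. The $0$-KMS states form a
simplex with one extreme point for each cycle in $E_R\cap Y$. The measure
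of that extreme point is the uniform distribution on the cycle.
\end{prop}

\begin{proof}
Let $\mu$ be the measure of a $\beta$-KMS state with $\beta\le0$. Lemma
\ref{lem;defect} gives
\[
1\ge F_\beta\mu(Y)=e^{-\beta}\int_Y\#R^{-1}(y)\,d\mu(y)\ge e^{-\beta}\ge1 .
\]
So $\beta=0$, $F\mu=\mu$, and $\mu$ is concentrated on the finitely many
points with a single preimage. By \eqref{eq;atoms},
$\mu(\{x\})=\mu(\{R(x)\})$. Hence the support of $\mu$ is a finite
completely invariant set, so it lies in $E_R$, and $\mu$ is uniform on each
cycle. Conversely, for $w\in E_R\cap Y$, a cluster point of
$\varphi_{\beta,w}$ as $\beta\downarrow0$ is a $0$-KMS state whose measure
is concentrated on the cycle of $w$. Formula \eqref{eq;formula} completes
the proof.
\end{proof}

\begin{rema}
Consider the GNS representation of the trace belonging to a cycle $W$ of
length $p$. It generates a finite von Neumann algebra, in which the
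isometry $N^{-1/2}S$ must be unitary and $A$ acts as $C(W)$. By
\eqref{eq;R12} and \eqref{eq;formula}, this algebra is the crossed product
$C(W)\rtimes\Z\cong M_p(\C)\otimes L^\infty(\mathbb T)$. It is of finite
type I and is not a factor.
\end{rema}

\begin{rema}
For $Y=\hC$, the number of extreme $\beta$-KMS states is $\#\cB(R)$ for
large $\beta$, is $\#E_R$ for small $\beta>0$, and is the number of
exceptional cycles for $\beta=0$. By Theorem \ref{thm;III} below, $\log N$
is the only $\beta$ with an extreme state of type III. So all these
invariants of $R$ can be read off from the KMS states, as observed in
\cite{IKW}.
\end{rema}

\begin{exam}
For $R(z)=z^2-2$ we have $\cB(R)=\{0,\infty\}$, $E_R=\{\infty\}$ and
$Z_\beta(0)=\sum_n(2e^{-\beta})^n$. On $\cO_R(\hC)$ the state
$\varphi_{\beta,\infty}$, with measure $\delta_\infty$, is present for all
$\beta>0$. It is joined by $\varphi^L$ at $\beta=\log2$ and by
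$\varphi_{\beta,0}$ for $\beta>\log2$.
\end{exam}

\section{The type III representation given by the Lyubich measure}
\label{sec;III}

Let $M$ be the von Neumann algebra generated by the GNS representation of
$\varphi^L$. We omit the representation from the notation, and write
$\varphi$ for the state of $M$ given by the cyclic vector $\Omega$. The
following standard facts will be used.
\begin{itemize}
\item[(a)] The state $\varphi$ is faithful, and its modular group
$\sigma_t$ extends $\alpha_{-t\log N}$ \cite[Section 5.3.1]{BR}.
\item[(b)] If the centralizer $M_\varphi$ of a faithful normal state on a
factor $M$ is a factor, then Connes' invariant $S(M)$ is the spectrum of
the modular operator $\Delta_\varphi$ \cite[Section 3.2]{C1}.
\item[(c)] A Cuntz-Pimsner algebra over a nuclear algebra is nuclear
\cite[Section 7]{K}, so its representations generate injective von Neumann
algebras. An injective factor with separable predual is approximately
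finite dimensional (AFD) \cite{C2}.
\end{itemize}
By normality, \eqref{eq;KMS} holds for monomials $u$ and all $v\in M$.
Averaging the periodic group $\sigma$ shows that the monomials
$aS^kS^{*k}b$ span a $\sigma$-weakly dense subspace of its fixed point
algebra $M_\varphi$.

\begin{lemma}\label{lem;factor}
The centralizer $M_\varphi$ is a factor.
\end{lemma}

\begin{proof}
Let $z$ be central in $M_\varphi$, with $0\le z\le1$. The operator
$V=N^{-1/2}S$ is an isometry. Put $z_k=V^{*k}zV^k\in M_\varphi$. Since $z$
commutes with $V^kM_\varphi V^{*k}\subset M_\varphi$, we have
$zV^k=V^kz_k$, and $z_k$ is again central in $M_\varphi$. Thus
$\lambda_k(a)=\varphi(z_ka)$ defines measures with
$0\le\lambda_k\le\mu^L$. By \eqref{eq;KMS}, applied to $z_j$ in place of
$z$,
\begin{equation}\label{eq;z}
\varphi(z_j\,aS^kS^{*k}b)=\varphi(aS^k\,z_{j+k}S^{*k}b)
=\lambda_{j+k}(\bG^k(ab)).
\end{equation}
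Take $k=1$ and $a=b=c^{1/2}$ with $c$ small. Then \eqref{eq;R3} gives
$\lambda_j(c)=\lambda_{j+1}(\bG c)$. The measures $\lambda_j$ and
$\lambda_{j+1}\circ\bG$ therefore agree off $\cB$. Both are dominated by
the diffuse measure $\mu^L$, so they are equal.

Consequently $\lambda_j=\lambda_{j+n}\circ\bG^n$ for all $n$, and every
$\lambda_j$ has mass $\varphi(z)$. By Corollary \ref{cor;unique},
\[
|\lambda_j(a)-\varphi(z)\mu^L(a)|
=\bigl|\lambda_{j+n}\bigl(\bG^na-\mu^L(a)\bigr)\bigr|
\le\|\bG^na-\mu^L(a)\|_{L^1(\mu^L)}\to0 .
\]
So $\lambda_j=\varphi(z)\mu^L$. Now \eqref{eq;z} with $j=0$ and
\eqref{eq;formula} show that $\varphi(zv)=\varphi(z)\varphi(v)$ for
$v=aS^kS^{*k}b$, and hence for all $v\in M_\varphi$. The choice $v=z$ gives
$\varphi((z-\varphi(z))^2)=0$, so $z$ is a scalar.
\end{proof}

\begin{thm}[Izumi-Kajiwara-Watatani]\label{thm;III}
For $Y=\hC$ and for $Y=J_R$, the GNS representation of $\varphi^L$
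generates the AFD factor of type {\rm III}$_{1/N}$.
\end{thm}

\begin{proof}
The centre of $M$ lies in the centre of $M_\varphi$, so $M$ is a factor by
Lemma \ref{lem;factor}. By (a), a monomial $u$ of degree $k$ satisfies
$\Delta_\varphi u\Omega=N^{-k}u\Omega$. These vectors span a dense
subspace, and every $k\in\Z$ occurs, since $S^n\Omega$ and $S^{*n}\Omega$
are non-zero. By (b), $S(M)=\{0\}\cup\{N^k:k\in\Z\}$, which means that $M$
is of type III$_{1/N}$. It is AFD by (c).
\end{proof}

\end{document}
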